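\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\6}{\partial}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\cH}{{\cal H}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\done}{$\blacksquare$\medskip}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\begin{center}
{\LARGE\bf Uniqueness of strong HKT metrics\\[1mm]
on compact hypercomplex manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
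\end{center}

{\small \hspace{0.08\linewidth}
\begin{minipage}[t]{0.85\linewidth}
{\bf Abstract}\\
An HKT metric on a hypercomplex manifold is strong if its Hermitian form
satisfies $dd^c\omega=0$. Verbitsky conjectured in 2008 that on a compact
manifold each HKT class contains at most one strong HKT metric. We prove
this conjecture in all dimensions. We also show that a strong HKT metric is
determined by the Aeppli class of $\omega$, and by its value at a single
point. On a manifold with one strong HKT metric, every solution of the
linear strong HKT equations which lies in a positive class is itself
positive definite. If the Obata holonomy is irreducible, the strong HKT
metric is unique up to scale, and its existence passes to limits of
hypercomplex structures. The proofs use a maximum principle for the Obata
connection and, in the Aeppli case, a collapsing family of generalized
Ricci solitons.
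\end{minipage}}

\tableofcontents

\section{Introduction}

Strong HKT metrics first appeared in the study of supersymmetric sigma
models (\cite{HP}). We determine how many of them a given compact
hypercomplex manifold can carry.

Throughout, $(M,I,J,K)$ is a compact connected {\bf hypercomplex manifold}
of real dimension $4n$. Thus $I,J,K$ are integrable complex structures
with $IJ=-JI=K$. There is exactly one torsion-free connection $\nabla$
which preserves all three, {\bf the Obata connection} (\cite{Ob}). In
general it preserves no metric. The word ``parallel'' refers to $\nabla$
unless another connection is named.

A {\bf quaternionic Hermitian form} is a smooth symmetric 2-tensor $h$
invariant under $I$, $J$ and $K$. We do not require it to be positive. Put
\[
\omega_h:=h(I\cdot,\cdot),\qquad
\Omega_h:=h(J\cdot,\cdot)+\ii h(K\cdot,\cdot).
\]
Hodge types and the operators $\6$, $\bar\6$, $d^c=\ii(\bar\6-\6)$ are taken
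with respect to $I$. The form $\Omega_h$ has type $(2,0)$. A positive
definite quaternionic Hermitian form $g$ is {\bf an HKT metric} if
$\6\Omega_g=0$. Equivalently, the Bismut connections of $(g,I)$, $(g,J)$
and $(g,K)$ agree (\cite{GP}). An HKT metric is {\bf strong} if
$dd^c\omega_g=0$, that is, if the torsion 3-form of this connection is
closed. Hyperk\"ahler metrics are strong HKT. So are the bi-invariant
metrics on compact Lie groups which are compatible with one of Joyce's
hypercomplex structures (\cite{J}, \cite{GP}).

\begin{definition}
Let $\cH$ be the real vector space of quaternionic Hermitian forms $h$ with
\begin{equation}\label{eq:system}
\6\Omega_h=0,\qquad dd^c\omega_h=0.
\end{equation}
The strong HKT metrics are the positive definite elements of $\cH$.
{\bf The HKT class} of $h\in\cH$ is the class of $\Omega_h$ modulo the forms
$\6\6_J\phi$, where $\6_J=J^{-1}\bar\6J$ and $\phi$ is a real function.
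{\bf The Aeppli class} of $h$ is the class of $\omega_h$ modulo the forms
$(d\eta)^{1,1}$, where $\eta$ is a real 1-form.
\end{definition}

Both classes are analogues of the K\"ahler class. Verbitsky showed that
the strong HKT metrics form a finite-dimensional family. He conjectured
that each HKT class contains at most one of them
(\cite[Conjecture 5.9]{V}). This is part (i) of our first theorem.

\begin{theorem}\label{thm:unique}
Let $g$ and $g'$ be strong HKT metrics on a compact connected hypercomplex
manifold. Each of the following conditions implies $g=g'$.
\begin{description}
\item[(i)] $g$ and $g'$ have the same HKT class.
\item[(ii)] $g$ and $g'$ have the same Aeppli class.
\item[(iii)] $g$ and $g'$ agree at one point of $M$.
\end{description}
\end{theorem}

The second theorem says which classes occur. Once $M$ has one strong HKT
metric, the only obstruction in any other positive class is the
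solvability of the linear system \eqref{eq:system}.

\begin{theorem}\label{thm:positive}
Assume that $M$ admits a strong HKT metric. For $h\in\cH$ the following
conditions are equivalent.
\begin{description}
\item[(a)] $h$ is a strong HKT metric.
\item[(b)] $h$ is positive definite at one point.
\item[(c)] The HKT class of $h$ contains an HKT metric.
\item[(d)] The Aeppli class of $h$ contains a strictly positive $(1,1)$-form.
\end{description}
\end{theorem}

We call the Obata holonomy {\bf irreducible} if $0$ and $TM$ are the only
parallel ${\mathbb H}$-subbundles of $TM$.

\begin{theorem}\label{thm:holonomy}
Assume that $(M,I,J,K)$ has irreducible Obata holonomy.
\begin{description}
\item[(i)] $M$ admits at most one strong HKT metric of volume 1.
\item[(ii)] Let $(I_j,J_j,K_j)$ be hypercomplex structures on $M$ converging
to $(I,J,K)$ in $C^\infty$, with strong HKT metrics $g_j$ of volume 1. Then
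$(M,I,J,K)$ admits a strong HKT metric $g$ of volume 1, and $g_j\to g$ in
$C^\infty$.
\end{description}
\end{theorem}

\begin{remark}
The following cases were known. Theorem \ref{thm:unique}(i) was proved
in \cite{V} for hyperk\"ahler $M$, where the equation for the potential
implies $\Delta^2\phi=0$. For $n=1$, strong HKT metrics are the Gauduchon
metrics of a fixed conformal class, and these are proportional
(\cite{Ga}). Strong HKT metrics are pluriclosed with vanishing Bismut Ricci
form, so they are non-K\"ahler Calabi-Yau metrics in the sense of
Garcia-Fernandez, Jordan and Streets (\cite{GJS}). Part (ii) is a version
of Calabi's uniqueness theorem for them. The closest earlier result is the
rigidity of Bismut-flat metrics in \cite{GJS}. The most complete study of
compact strong HKT manifolds known to us is \cite{BFGV}.
\end{remark}

The starting point is that a strong HKT metric is a harmonic section of
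$S^2T^*M$ for the Obata connection, along every quaternionic line
(Proposition \ref{prop:harmonic}). In dimension 4 this is the harmonicity of
the conformal factor in the five-brane ansatz (\cite{CHS}). Solutions of
this kind on flat ${\mathbb H}^n$ appear in \cite{PT}. We then apply the
strong maximum principle in the manner of Hamilton (\cite{Ha}) and
Brendle-Schoen (\cite{BS}), with a connection which is not metric.

\begin{remark}
The other conjecture discussed in \cite{V} is the quaternionic Calabi-Yau
conjecture of \cite{AV2}; see \cite{DS} and \cite{GV} for known cases. We do
not settle it. Also, Theorem \ref{thm:unique}(ii) compares strong HKT metrics
for one hypercomplex structure. It says nothing about other pluriclosed
Bismut Ricci-flat metrics on $(M,I)$.
\end{remark}

\section{The Obata connection and the strong HKT condition}

\subsection{Curvature of the Obata connection}

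For a tangent vector $X$ we write
\[
X_0=X,\quad X_1=IX,\quad X_2=JX,\quad X_3=KX.
\]
The indices $a,b$ run from 0 to 3 unless stated otherwise. Let
$\nabla^2_{X,Y}=\nabla_X\nabla_Y-\nabla_{\nabla_XY}$. The curvature is
$R(X,Y)=\nabla^2_{X,Y}-\nabla^2_{Y,X}$, and it commutes with $I,J,K$.

\begin{definition}
{\bf The Laplacian along the quaternionic line of $X$} is the operator
\[
\Box_X:=\sum_a\nabla^2_{X_a,X_a}
\]
acting on tensor fields.
\end{definition}

The first statement of the next lemma is well known.

\begin{lemma}\label{lem:curv}
The curvature $R$ has type $(1,1)$ with respect to each of $I,J,K$.
Moreover, for all $X,Y$,
\begin{equation}\label{eq:curv}
\sum_aR(X_a,Y)X_a=0.
\end{equation}
\end{lemma}

\pf Let $Z,W\in T^{0,1}M$ and $U\in T^{1,0}M$. In the Bianchi identity
\[
R(Z,W)U=-R(W,U)Z-R(U,Z)W
\]
the left side has type $(1,0)$ and the right side has type $(0,1)$. Hence
$R(Z,W)$ kills $T^{1,0}M$. It commutes with $J$, which exchanges the two
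types, so $R(Z,W)=0$. As $R$ is real, it has type $(1,1)$. The same argument
applies to $J$ and $K$.

Now apply $I$ to the Bianchi identity for $X,IX,Y$. This gives
\[
R(X,Y)X+R(IX,Y)IX=-I\,R(X,IX)Y.
\]
Add the same identity with $JX$ in place of $X$. The right sides cancel,
because $J$-invariance gives $R(JX,KX)=R(-X,IX)$. \done

\subsection{The HKT condition and the Lee form}

\begin{lemma}\label{lem:first}
Let $h$ be a quaternionic Hermitian form with $\6\Omega_h=0$. Then
\begin{equation}\label{eq:first}
(\nabla_Zh)(Y,Y)=\sum_b(\nabla_{Y_b}h)(Y_b,Z)
\end{equation}
for all $Y,Z$.
\end{lemma}

\pf Write $\Omega=\Omega_h$. Since $\nabla$ is torsion-free and preserves $I$,
the value $2\,\6\Omega(Y,JY,Z)$ equals
\begin{multline*}
(\nabla_Y\Omega-\ii\nabla_{IY}\Omega)(JY,Z)
+(\nabla_{JY}\Omega-\ii\nabla_{KY}\Omega)(Z,Y)\\
+(\nabla_Z\Omega-\ii\nabla_{IZ}\Omega)(Y,JY).
\end{multline*}
By definition,
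\begin{align*}
\Omega(JY,Z)&=-h(Y,Z)-\ii h(IY,Z),\\
\Omega(Z,Y)&=-h(JY,Z)-\ii h(KY,Z),\\
\Omega(Y,JY)&=h(Y,Y).
\end{align*}
The same formulas relate the covariant derivatives of $\Omega$ and $h$. Taking
the real part, we obtain \eqref{eq:first}. \done

Let $g$ be an HKT metric and $N=2n$. {\bf The Lee form} $\theta$ of $g$ is
defined by $d\omega_g^{N-1}=\theta\wedge\omega_g^{N-1}$. Equivalently,
\[
\theta(Z)=\sum_{j=1}^Nd\omega_g(u_j,Iu_j,Z)
\]
for any orthonormal basis of the form $u_1,Iu_1,\dots,u_N,Iu_N$. The
following relation with the Obata connection is known (see \cite{IP}). We
include the proof to fix the constant.

\begin{lemma}\label{lem:lee}
The Riemannian volume form of an HKT metric satisfies
$\nabla_Z\vol_g=2\theta(Z)\vol_g$. In particular, if a vector field $V$
preserves $\vol_g$, then
\begin{equation}\label{eq:lee}
\theta(V)=-\tfrac12\tr(\nabla V).
\end{equation}
\end{lemma}

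\pf Since $\nabla$ is torsion-free,
\[
d\omega_g(X,IX,Z)=(\nabla_Zg)(X,X)-(\nabla_Xg)(X,Z)-(\nabla_{IX}g)(IX,Z).
\]
Let $e_1,\dots,e_n$ be an orthonormal quaternionic basis. Sum this formula
over $X=e_i$ and $X=Je_i$, and use \eqref{eq:first}. We find
\[
\theta(Z)=\sum_i(\nabla_Zg)(e_i,e_i)=\tfrac14\tr(g^{-1}\nabla_Zg).
\]
On the other hand, $\nabla_Z\vol_g=\frac12\tr(g^{-1}\nabla_Zg)\vol_g$.
Finally, the Lie derivative of $\vol_g$ along $V$ is
$\nabla_V\vol_g+\tr(\nabla V)\vol_g$. \done

\subsection{Harmonicity along quaternionic lines}

\begin{proposition}\label{prop:harmonic}
Let $h$ be a quaternionic Hermitian form with $\6\Omega_h=0$. Then
\begin{equation}\label{eq:main}
2(\Box_Xh)(Y,Y)=\sum_{X'\in\{X,JX\}}\ \sum_{Y'\in\{Y,JY\}}
dd^c\omega_h(X',IX',Y',IY').
\end{equation}
In particular, $\Box_Xh=0$ for all $h\in\cH$ and all $X\in TM$.
\end{proposition}

\pf {\bf Step 1:} The relation \eqref{eq:first} is linear in $\nabla h$ and has
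parallel coefficients, so it may be differentiated:
\[
(\nabla^2_{W,Z}h)(Y,Y)=\sum_b(\nabla^2_{W,Y_b}h)(Y_b,Z).
\]
Put $W=Z=X_a$ and sum over $a$. Then do the same with the roles of $X$ and
$Y$ exchanged. This gives
\begin{equation}\label{eq:second}
\begin{aligned}
(\Box_Xh)(Y,Y)&=\sum_{a,b}(\nabla^2_{X_a,Y_b}h)(X_a,Y_b),\\
(\Box_Yh)(X,X)&=\sum_{a,b}(\nabla^2_{Y_b,X_a}h)(X_a,Y_b).
\end{aligned}
\end{equation}

{\bf Step 2:} The difference of the right sides in \eqref{eq:second} is
\[
-\sum_{a,b}h\big(R(X_a,Y_b)X_a,Y_b\big)-\sum_{a,b}h\big(X_a,R(X_a,Y_b)Y_b\big).
\]
By \eqref{eq:curv}, the first sum vanishes after summation over $a$, and the
second after summation over $b$. Therefore
\begin{equation}\label{eq:sym}
(\Box_Xh)(Y,Y)=(\Box_Yh)(X,X).
\end{equation}

{\bf Step 3:} Let $S_{A,B}=\nabla^2_{A,B}+\nabla^2_{B,A}$. Apply Lemma
\ref{lem:ddc} of the Appendix to the four pairs $(X',Y')$ and add the results.
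The right side of \eqref{eq:main} becomes
\[
2(\Box_Xh)(Y,Y)+2(\Box_Yh)(X,X)-\sum_{a,b}(S_{X_a,Y_b}h)(X_a,Y_b).
\]
By \eqref{eq:second}, the last sum equals $(\Box_Xh)(Y,Y)+(\Box_Yh)(X,X)$.
Now \eqref{eq:main} follows from \eqref{eq:sym}. \done

\section{A maximum principle for quaternionic Hermitian forms}

\subsection{Kernels of semi-positive forms}

We use Bony's strong maximum principle (\cite{Bo}) in the following form,
which is a special case of \cite[Proposition 4]{BS}.

\begin{theorem}\label{thm:bony}
Let $A_1,\dots,A_m$ and $B$ be smooth vector fields on a manifold. Let
$u\geq0$ be a smooth function with $\sum_\alpha A_\alpha A_\alpha u+Bu\leq0$. Let
$\gamma$ be a smooth path with $\gamma'(s)=\sum_\alpha f_\alpha(s)A_\alpha(\gamma(s))$ for some
smooth functions $f_\alpha$. If $u$ vanishes at the initial point of $\gamma$, then
it vanishes along $\gamma$. \done
\end{theorem}

\begin{lemma}\label{lem:kernel}
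Let $F\subset TM$ be a parallel subbundle, and $k\geq0$ a smooth symmetric form
on $F$. Assume that $\Box_Xk=0$ for all $X\in TM$. Then $\ker k$ is a
parallel subbundle of $F$.
\end{lemma}

\pf Choose a local quaternionic frame $e_1,\dots,e_n$ of $TM$. Let $E_\alpha$ run
through the $4n$ vector fields $e_i,Ie_i,Je_i,Ke_i$. Let $A_\alpha$ and $B$ be the
horizontal lifts of $E_\alpha$ and of $-\sum_\alpha\nabla_{E_\alpha}E_\alpha$ to the total space of
$F$. The function $u(v)=k(v,v)$ on this total space is non-negative, and
\[
\Big(\sum_\alpha A_\alpha A_\alpha u+Bu\Big)(v)=\sum_i(\Box_{e_i}k)(v,v)=0.
\]
The $A_\alpha$ span the horizontal distribution. By Theorem \ref{thm:bony}, the
zero set of $u$ is preserved by parallel transport along every path. Since
$k\geq0$, this zero set is the union of the kernels of $k$. \done

\subsection{The extreme eigenvalues are constant}

\begin{proposition}\label{prop:eigen}
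Let $g$ be a strong HKT metric and $h\in\cH$. Then the largest eigenvalue
$\lambda_+(h)$ and the smallest eigenvalue $\lambda_-(h)$ of $h$ with respect to $g$ are
constant on $M$. The corresponding eigenspaces form parallel
${\mathbb H}$-subbundles of $TM$.
\end{proposition}

\pf Let $\lambda$ be the maximum of $h(v,v)$ on the unit sphere bundle of $g$. The
form $k=\lambda g-h$ lies in $\cH$, is semi-positive, and is degenerate at some
point. By Proposition \ref{prop:harmonic} and Lemma \ref{lem:kernel}, its
kernel is a non-zero parallel subbundle. Hence $\lambda$ is the largest
eigenvalue of $h$ at every point. The kernel is ${\mathbb H}$-invariant because
$k$ is quaternionic Hermitian. For $\lambda_-$, replace $h$ by $-h$. \done

\begin{corollary}\label{cor:point}
Assume that $M$ admits a strong HKT metric. If $h\in\cH$ is positive definite
at one point, it is positive definite everywhere. If it vanishes at one
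point, it vanishes everywhere. In particular, $\dim\cH\leq n(2n-1)$. \done
\end{corollary}

This proves Theorem \ref{thm:unique}(iii), and the equivalence of (a) and
(b) in Theorem \ref{thm:positive}. The number $n(2n-1)$ is the dimension of
the space of quaternionic Hermitian forms on ${\mathbb H}^n$. The bound is
attained by flat tori.

\section{Strong HKT metrics in an HKT class}

For a real function $\phi$, the form $\6\6_J\phi$ equals $\Omega_{H(\phi)}$, where
$H(\phi)$ is {\bf the quaternionic Hessian}. It is given by
$H(\phi)(X,X)=c\,\Box_X\phi$, for a non-zero constant $c$ which depends only on
conventions (\cite{AV1}). Hence $H(\phi)\leq0$ at some point of $M$, namely at a
maximum point of $c\phi$.

\medskip

\noindent{\bf Proof of Theorem \ref{thm:positive}, (a) $\Leftrightarrow$ (c):}
Clearly (a) implies (c). Conversely, suppose that $h+H(\phi)$ is positive
definite. At a point where $H(\phi)\leq0$, the form $h$ is positive definite. By
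Corollary \ref{cor:point}, it is positive definite everywhere. \done

\noindent{\bf Proof of Theorem \ref{thm:unique}(i):}
Let $h=g'-g$. For every $t\in{\mathbb R}$, the form $g+th$ lies in $\cH$ and has
the same HKT class as $g$. We have just shown that such a form is positive
definite. This can hold for all real $t$ only if $h=0$. \done

\begin{remark}
The same argument shows that $\cH$ embeds into the space of HKT classes,
whenever $M$ has a strong HKT metric. By Theorem \ref{thm:positive}, the
classes of strong HKT metrics form the intersection of the HKT cone with
this linear subspace.
\end{remark}

\begin{remark}
Proposition \ref{prop:harmonic} gives a short proof of the known fact that a
strong HKT metric $g$ on a compact $SL(n,{\mathbb H})$-manifold is
hyperk\"ahler (compare \cite[Theorem 5.11]{V} and \cite{FG}). Let $\vol_0$ be a
parallel volume form, and $u=\log(\vol_g/\vol_0)$. Since $\Box_Xg=0$,
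\[
\Box_Xu=-\tfrac12\sum_a\tr\big((g^{-1}\nabla_{X_a}g)^2\big)\leq0.
\]
By Hopf's maximum principle $u$ is constant, and so $\nabla g=0$.
\end{remark}

\section{Strong HKT metrics in an Aeppli class}

Two forms in one Aeppli class differ by the derivative of a 1-form, and there
is no potential to maximize. Instead we let the metric degenerate inside
$\cH$, and estimate a canonical holomorphic vector field along the way.

\subsection{The soliton vector field}

The Bismut connection of an HKT metric has holonomy in $Sp(n)$, so its Ricci
form vanishes. Therefore the following theorem applies to every strong HKT
metric. It comes from the fact that such metrics are steady gradient
generalized Ricci solitons. See \cite{SU}, \cite{GJS} and \cite{ABLS}, and
also \cite{BFGV} for the strong HKT case.

\begin{theorem}\label{thm:soliton}
Let $(M,I,g)$ be a compact Hermitian manifold with $dd^c\omega_g=0$, with
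vanishing Bismut Ricci form, and with Lee form $\theta$. Then there is a smooth
function $f$ such that the vector field
\[
V=\theta^\sharp-\grad f
\]
is real holomorphic and is parallel for the Bismut connection. \done
\end{theorem}

We need three consequences. First, $V$ and $IV$ are parallel for a metric
connection with skew torsion. Hence they are Killing, and preserve $\vol_g$.
Second, $[V,IV]=0$, because $V$ is holomorphic. Third, with $N=\dim_{\mathbb C}M$,
\begin{equation}\label{eq:dPsi}
d\big(e^{-f}\omega_g^{N-1}\big)=V^\flat\wedge e^{-f}\omega_g^{N-1}.
\end{equation}

\subsection{Degenerate solutions and Aeppli classes}

\begin{proposition}\label{prop:aeppli}
Assume that $M$ admits a strong HKT metric $g$. Let $k\in\cH$ be
semi-positive, and degenerate at some point. Then the Aeppli class of $k$
contains no strictly positive form.
\end{proposition}

\pf Write $\omega=\omega_g$ and $N=2n$. Suppose, on the contrary, that
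\begin{equation}\label{eq:assume}
(d\eta)^{1,1}\geq\delta\,\omega-\omega_k
\end{equation}
for some real 1-form $\eta$ and some $\delta>0$. For $0<\epsilon\leq1$, the form
\[
g_\epsilon:=k+\epsilon g
\]
is a strong HKT metric. Let $\omega_\epsilon$, $\theta_\epsilon$ and $\vol_\epsilon$ be its Hermitian
form, Lee form and volume form. Let $f_\epsilon$ and $V_\epsilon$ be given by Theorem
\ref{thm:soliton}. We use the letter $C$ for positive constants independent
of $\epsilon$.

All the $V_\epsilon$ lie in the finite-dimensional space of holomorphic vector
fields on $(M,I)$. Let $\|\cdot\|$ be the $C^1$-norm on this space, taken with
respect to $g$. It is equivalent to the $L^2$-norm of $g$. We shall show that
$\|V_\epsilon\|$ is both unbounded and bounded as $\epsilon\to0$.

\medskip

{\bf Step 1:} By Proposition \ref{prop:harmonic} and Lemma \ref{lem:kernel},
$\ker k$ is a subbundle of some real rank $4r>0$. Since the rank is constant
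and $M$ is compact, the non-zero eigenvalues of $k$ with respect to $g$ are
bounded away from 0. Therefore
\[
C^{-1}\epsilon^{2r}\vol_g\leq\vol_\epsilon\leq C\epsilon^{2r}\vol_g.
\]
In particular, the probability measure $\mu_\epsilon=\vol_\epsilon/\int_M\vol_\epsilon$ satisfies
\begin{equation}\label{eq:measure}
\mu_\epsilon\geq C^{-1}\vol_g.
\end{equation}

{\bf Step 2: $\|V_\epsilon\|\to\infty$.} Put $\Psi=e^{-f_\epsilon}\omega_\epsilon^{N-1}$. After adding a
constant to $f_\epsilon$, we may assume that $m=\Psi\wedge\omega_\epsilon$ is a probability
measure. For any 2-form $\beta$,
\[
\Psi\wedge\beta=\frac1N(\Lambda\beta)\,m,\qquad
\Lambda\beta:=\sum_{j=1}^N\beta(u_j,Iu_j),
\]
where $u_1,Iu_1,\dots,u_N,Iu_N$ is any $g_\epsilon$-orthonormal basis.

At every point we can take $u_1\in\ker k$. Then $g(u_1,u_1)=1/\epsilon$, and hence
$\Lambda\omega\geq1/\epsilon$. Also $\Lambda\omega_k\leq N$, because $k\leq g_\epsilon$. By \eqref{eq:assume},
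\[
\int_M\Psi\wedge d\eta\geq\frac{\delta}{N\epsilon}-1.
\]
On the other hand, let $V_\epsilon^\flat=g_\epsilon(V_\epsilon,\cdot)$. Then
$\Lambda(\eta\wedge V_\epsilon^\flat)=-\eta(IV_\epsilon)$. Stokes' theorem and \eqref{eq:dPsi} give
\[
\int_M\Psi\wedge d\eta=\int_M\Psi\wedge\eta\wedge V_\epsilon^\flat
=-\frac1N\int_M\eta(IV_\epsilon)\,m\leq C\|V_\epsilon\|.
\]
Comparing the two inequalities, we see that $\|V_\epsilon\|\to\infty$ as $\epsilon\to0$.

\medskip

{\bf Step 3: $\|V_\epsilon\|\leq C$.} Write $V=V_\epsilon$. The fields $V$ and $IV$ commute
and preserve $\mu_\epsilon$. Hence
\[
\int_Md\eta(V,IV)\,\mu_\epsilon
=\int_M\Big(V\big(\eta(IV)\big)-IV\big(\eta(V)\big)\Big)\mu_\epsilon=0.
\]
Only the $(1,1)$-part of $d\eta$ contributes to $d\eta(V,IV)$. So
\eqref{eq:assume} gives
\begin{equation}\label{eq:step3}
\delta\int_Mg(V,V)\,\mu_\epsilon\leq\int_Mk(V,V)\,\mu_\epsilon\leq\int_Mg_\epsilon(V,V)\,\mu_\epsilon.
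\end{equation}
By \eqref{eq:measure}, the left side is at least $C^{-1}\|V\|^2$. To estimate
the right side, note that $g_\epsilon(V,V)=\theta_\epsilon(V)-V(f_\epsilon)$. The second term
integrates to zero, since $V$ preserves $\mu_\epsilon$. By \eqref{eq:lee},
\[
\int_Mg_\epsilon(V,V)\,\mu_\epsilon=-\frac12\int_M\tr(\nabla V)\,\mu_\epsilon\leq C\|V\|.
\]
The last constant is independent of $\epsilon$, because the Obata connection does
not depend on the metric. Now \eqref{eq:step3} gives $\|V\|^2\leq C\|V\|$. This
contradicts Step 2. \done

\noindent{\bf Proof of Theorem \ref{thm:positive}, (a) $\Leftrightarrow$ (d):}
Clearly (a) implies (d). Conversely, suppose that $\omega_h+(d\eta)^{1,1}>0$. Fix a
strong HKT metric $g$, and let $s=-\lambda_-(h)$. If $h$ is not positive definite,
then $s\geq0$. The form $k=h+sg\in\cH$ is semi-positive and degenerate, and
\[
\omega_k+(d\eta)^{1,1}=\omega_h+(d\eta)^{1,1}+s\,\omega_g>0.
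\]
This contradicts Proposition \ref{prop:aeppli}. \done

\noindent{\bf Proof of Theorem \ref{thm:unique}(ii):}
For every $t\in{\mathbb R}$, the form $g+t(g'-g)\in\cH$ has the same Aeppli class
as $g$, and so it is positive definite. Therefore $g'=g$. \done

\section{Strong HKT metrics and the Obata holonomy}

\subsection{The cone of strong HKT metrics}

\begin{definition}
A non-zero parallel ${\mathbb H}$-subbundle of $TM$ is {\bf minimal} if it
contains no other non-zero parallel ${\mathbb H}$-subbundle.
\end{definition}

\begin{theorem}\label{thm:cone}
Let $g$ be a strong HKT metric. For every minimal subbundle $F$ there is a
linear functional $c_F$ on $\cH$ such that $h|_F=c_F(h)\,g|_F$ for all $h\in\cH$.
Moreover,
\[
\lambda_-(h)=\min_Fc_F(h),\qquad\lambda_+(h)=\max_Fc_F(h).
\]
Thus $h$ is a strong HKT metric if and only if all the $c_F(h)$ are positive,
and $h=0$ if and only if they all vanish. In particular, if there are only
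$r$ minimal subbundles, then the strong HKT metrics form an open polyhedral
cone in $\cH$, and $\dim\cH\leq r$.
\end{theorem}

\pf Let $c$ be the maximum of $h(v,v)$ over the unit vectors $v\in F$. Since
$F$ is parallel, the restriction $k=(cg-h)|_F$ satisfies $\Box_Xk=0$. By Lemma
\ref{lem:kernel}, its kernel is a non-zero parallel ${\mathbb H}$-subbundle of
$F$, hence equal to $F$. This defines $c_F(h)=c$.

Clearly $\lambda_-(h)\leq c_F(h)\leq\lambda_+(h)$. Both bounds are attained, because each
of the two eigenbundles of Proposition \ref{prop:eigen} contains a minimal
subbundle. \done

\begin{corollary}\label{cor:one}
Assume that $TM$ has only one minimal subbundle; for instance, let the Obata
holonomy be irreducible. Then all strong HKT metrics on $M$ are proportional.
If one exists, every automorphism of $(M,I,J,K)$ is an isometry of it, and the
automorphism group is compact.
\end{corollary}

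\pf The first claim is the case $r=1$ of Theorem \ref{thm:cone}. An
automorphism takes a strong HKT metric to a strong HKT metric of the same
volume, hence to itself. So the automorphisms form a closed subgroup of the
isometry group. \done

This proves Theorem \ref{thm:holonomy}(i).

\begin{remark}
Take Joyce's hypercomplex structure on $SU(3)$ which is compatible with the
bi-invariant metric. Soldatenkov showed that its Obata holonomy is
$GL(2,{\mathbb H})$ (\cite{So}). Hence the multiples of the bi-invariant metric
are its only strong HKT metrics, invariant or not. Products of strong HKT
manifolds show that Corollary \ref{cor:one} needs a hypothesis on the holonomy.
\end{remark}

\subsection{Limits of strong HKT manifolds}

\noindent{\bf Proof of Theorem \ref{thm:holonomy}(ii):}
Fix a Riemannian metric $\gamma$ on $M$, and let $\gamma_j$ be its average over
$\operatorname{Id},I_j,J_j,K_j$. The Obata connection depends smoothly on the
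1-jet of the hypercomplex structure. Therefore the connections $\nabla^j$, like
the metrics $\gamma_j$, converge in $C^\infty$.

Let $\Delta_j$ be the $\gamma_j$-trace of $(\nabla^j)^2$, acting on symmetric 2-tensors.
These operators are uniformly elliptic, with scalar principal symbols and
convergent coefficients. In a $\gamma_j$-orthonormal quaternionic basis,
$\Delta_j=\sum_i\Box_{e_i}$. By Proposition \ref{prop:harmonic}, $\Delta_jg_j=0$.

Rescale $g_j$ so that $\sup_M|g_j|_\gamma=1$. By the Schauder estimates, every
subsequence has a further subsequence converging in $C^\infty$. The limit $h$ is
non-zero and semi-positive. It is quaternionic Hermitian for $(I,J,K)$, and
satisfies \eqref{eq:system}. By Proposition \ref{prop:harmonic} and Lemma
\ref{lem:kernel}, $\ker h$ is a proper parallel ${\mathbb H}$-subbundle of $TM$.
Irreducibility gives $\ker h=0$, so $h$ is a strong HKT metric.

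Returning to volume 1, we see that every subsequence of the original
$g_j$ has a further subsequence converging to a strong HKT metric of volume 1.
This metric is unique by part (i), so the whole sequence converges. \done

\section{Appendix: $dd^c$ and the Obata connection}

Recall that $S_{A,B}=\nabla^2_{A,B}+\nabla^2_{B,A}$.

\begin{lemma}\label{lem:ddc}
For any quaternionic Hermitian form $h$,
\begin{multline*}
dd^c\omega_h(X,IX,Y,IY)=\sum_{a=0}^1(\nabla^2_{X_a,X_a}h)(Y,Y)
+\sum_{b=0}^1(\nabla^2_{Y_b,Y_b}h)(X,X)\\
-\sum_{a,b=0}^1(S_{X_a,Y_b}h)(X_a,Y_b).
\end{multline*}
\end{lemma}

\pf Write $\omega=\omega_h$. Since $\nabla$ is torsion-free and preserves $I$, the value
$d^c\omega(A,B,C)$ is the cyclic sum of $-(\nabla_{IA}\omega)(B,C)$. Put
\[
P_{A,B}=\nabla^2_{B,IA}-\nabla^2_{A,IB}.
\]
Applying $d$, we obtain
\begin{align*}
dd^c\omega(X,IX,Y,IY)={}&(P_{X,IX}\omega)(Y,IY)+(P_{Y,IY}\omega)(X,IX)\\
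&-(P_{X,Y}\omega)(IX,IY)-(P_{IX,IY}\omega)(X,Y)\\
&+(P_{X,IY}\omega)(IX,Y)+(P_{IX,Y}\omega)(X,IY).
\end{align*}
We now use the relations
\begin{gather*}
\omega(Y,IY)=h(Y,Y),\qquad\omega(IX,IY)=\omega(X,Y)=h(IX,Y),\\
\omega(X,IY)=-\omega(IX,Y)=h(X,Y),
\end{gather*}
which also hold for the covariant derivatives of $\omega$ and $h$.

Since $P_{X,IX}=\nabla^2_{X,X}+\nabla^2_{IX,IX}$, the first line gives the first two sums
in the statement. Since $P_{X,Y}+P_{IX,IY}=S_{IX,Y}-S_{X,IY}$, the second line
equals
\[
-(S_{IX,Y}h)(IX,Y)-(S_{X,IY}h)(X,IY).
\]
Since $P_{X,IY}-P_{IX,Y}=S_{X,Y}+S_{IX,IY}$, the third line equals
\[
-(S_{X,Y}h)(X,Y)-(S_{IX,IY}h)(IX,IY).
\]
Adding the three lines proves the lemma. \done

\end{document}
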